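\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\rh}{r_{\mathrm h}}

\title{Electromagnetic Generalized Quasi-topological gravities\\
with covariant derivatives in $(2+1)$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three-dimensional Electromagnetic Generalized Quasi-topological (EGQT) gravities
were classified in arXiv:2212.00637 for Lagrangians $\Lag(R_{ab},\partial_a\phi)$.
We allow arbitrary covariant derivatives of both fields, keeping the Lagrangian
polynomial, and find all couplings of the scalar for which the metric function
$f(r)$ obeys an equation of order at most two. With $2d$ derivatives there are
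exactly $d+\binom d3$ inequivalent ones, compared with $d$ in the earlier class.
Exactly $d$ of them give an algebraic equation, where at most two were known.
These produce arbitrary powers of $f$ and can be chosen to satisfy a Birkhoff
theorem. For equations of any order, we prove that covariant derivatives only add
terms divisible by $f^2$, so they leave the horizon relations unchanged. Finally,
we prove that every parity- and charge-conjugation-invariant effective action for
these fields is equivalent, to all orders and by a polynomial metric redefinition,
to an Electromagnetic Quasi-topological gravity. The main tool is an exact
description of the two-dimensional Lagrangians that arise from polynomial
densities by circular reduction.
\end{abstract}

\section{Introduction}

Einstein gravity in three dimensions has no local degrees of freedom, and its
black hole, the BTZ solution \cite{BTZ}, is locally AdS$_3$. The charged version
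\cite{MTZ} has non-constant curvature, which makes it a simple probe of
higher-derivative interactions. A three-dimensional Maxwell field is dual to a
shift-symmetric scalar, and in that frame the charged solution has the form
\begin{equation}\label{single}
\diff s^2=-f(r)\diff t^2+\frac{\diff r^2}{f(r)}+r^2\diff\varphi^2\,,
\qquad \phi=p\varphi\,,
\end{equation}
with $p$ proportional to the charge.

Generic corrections to the action spoil the relation $g_{tt}g_{rr}=-1$. In higher
dimensions, theories that preserve it are called Quasi-topological when $f$
satisfies an algebraic equation \cite{OR,MR}, and Generalized Quasi-topological
when it satisfies a differential one \cite{HKM}. They have been constructed at all
curvature orders and classified \cite{BCH,shebang,MM,BHM}, and they have
electromagnetic versions \cite{CM}, abbreviated EQT and EGQT. Bueno, Cano, Moreno
and van der Velde found the three-dimensional EQT theories \cite{BCMV1}, and then
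classified the EGQT theories of the form $\Lag(R_{ab},\partial_a\phi)$
\cite{BCMV2}. They showed that there is one nontrivial family per curvature order,
and that the equation is algebraic only up to first order in the curvature, where
it is linear in $f$. A Birkhoff theorem for the algebraic case was proved in
\cite{BLMV}.

An effective action also contains covariant derivatives, and much less is known
about those. The first Generalized Quasi-topological densities of this kind were
found in four dimensions, with eight and ten derivatives \cite{ABCHL}. It was
conjectured in \cite{BCMM} that every gravitational effective action can be
redefined into a Generalized Quasi-topological one. For terms with covariant
derivatives, that paper proves the claim up to eight derivatives in total, and for
terms with two covariant derivatives. In another direction, two-dimensional dilaton
theories can be lifted to $D\geq4$ \cite{CCZ,BCHM4,BCR}, and Borissova has shown
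that generic two-dimensional Horndeski theories arise in this way \cite{Bor}.
Those general lifts are non-polynomial, so they are not terms of a derivative
expansion.

In this paper we study polynomial three-dimensional theories with any number of
covariant derivatives. Define
\begin{equation}\label{vars}
x\equiv\frac{p^2}{r^2}\,,\qquad \psi\equiv\frac{f}{r^2}\,,\qquad
y\equiv\frac{f'}{r}\,,\qquad z\equiv f''\,,
\end{equation}
and, for a function $W(r,f')$,
\begin{equation}\label{EW}
\E[W]\equiv W-f'\,\partial_{f'}W+f\,\frac{\diff}{\diff r}\,\partial_{f'}W\,.
\end{equation}
Consider $R+2/L^2$ plus any densities containing the scalar. We show that, if the
theory is EGQT and its integrated equation has order at most two, that equation is
\begin{equation}\label{main}
\E[W]+p^2\psi^2H(x,\psi,y,z)=\lambda\,,\qquad
W=\frac{r^2}{L^2}-rf'-\beta p^2\log\frac rL+p^2V(x,y)\,.
\end{equation}
Here $\lambda$ is an integration constant, $\beta$ is a coupling, and $V$ and $H$
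are polynomials. Conversely, \emph{every} choice of $\beta$, $V$ and $H$ comes from
a polynomial Lagrangian. The theories of \cite{BCMV2} have $H=0$. For equations of
higher order the form \eqref{main} still holds, with $H$ depending also on higher
derivatives of $f$. The algebraic equations are exactly
\begin{equation}\label{alg}
\frac{r^2}{L^2}-f-\beta p^2\log\frac rL+p^2h(x,\psi)=\lambda\,,
\end{equation}
with $h$ an arbitrary polynomial. The previously known cases have $h$ at most
linear in $\psi$.

We also prove the analogue of the conjecture of \cite{BCMM} for this system, with
no bound on the number of covariant derivatives. Any series of corrections to
$R+2/L^2-(\partial\phi)^2$ can be brought by a polynomial metric redefinition to
the form
\begin{equation}\label{normal}
R+F\big((\partial\phi)^2\big)+\mathcal T\,,
\end{equation}
where $\mathcal T$ vanishes on all circularly symmetric configurations, static or
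not.

Section \ref{review} fixes the class of theories and describes their circular
reduction. In Section \ref{lift} we determine which two-dimensional densities are
reductions of polynomial ones. We use this in Section \ref{class} to classify the
theories and study their black holes, and in Section \ref{eft} to prove
\eqref{normal}. Section \ref{concl} lists what remains open. Appendix \ref{app}
proves that no equations other than \eqref{main} can occur.

\section{EGQT gravities and their circular reduction}\label{review}

\subsection{Review of the theories}

By a \emph{density} we mean a finite linear combination of complete metric
contractions of the tensors $\nabla^kR_{ab}$ ($k\geq0$) and $\nabla^k\phi$
($k\geq1$), with an even number of scalars. These are the polynomial invariants
that respect the shift symmetry, parity and $\phi\to-\phi$. A density has
\emph{type} $(m,n)$ if it contains $2m$ scalars and $2(m+n)$ derivatives. For
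densities built from $R_{ab}$ and $\partial_a\phi$ alone, $n$ is the curvature
order. Extending the notation of \cite{BCMV2}, we write
\begin{equation}
\Phi_k\equiv\partial_a\phi\,(R^k)^{ab}\,\partial_b\phi\,,\qquad
\phi_{ab}\equiv\nabla_a\nabla_b\phi\,,
\end{equation}
where $R^k$ is the $k$-th matrix power of the Ricci tensor, so
$\Phi_0=(\partial\phi)^2$.

Let $L_{N,f}$ be $\sqrt{|g|}\Lag$ evaluated on
\begin{equation}\label{static}
\diff s^2=-N(r)^2f(r)\diff t^2+\frac{\diff r^2}{f(r)}+r^2\diff\varphi^2\,,
\qquad\phi=p\varphi\,,
\end{equation}
and let $L_f\equiv L_{1,f}$. As in \cite{BCMV1,BCMV2}, $\Lag$ is EGQT if
$\delta L_f/\delta f=0$ for all $f$ and $p$. The only equation left on
\eqref{single} is then
\begin{equation}
\frac{\delta L_{N,f}}{\delta N}\bigg|_{N=1}=\frac{\diff\E}{\diff r}=0\,,
\end{equation}
for a local expression $\E$ whose existence we rederive in Appendix \ref{app}. We
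call $\E=\lambda$ the equation of the theory, and call the theory EQT if $\E$
contains no derivatives of $f$. Two EGQT densities are \emph{equivalent} if they
have the same $\E$ up to a constant.

For a density of type $(m,n)$, $L_f$ is homogeneous of degree $2m$ in $p$ and of
degree $n$ in $f$. Each type can therefore be studied separately. In this language,
the result of \cite{BCMV2} is that densities $\Lag(R_{ab},\partial_a\phi)$ give one
equation per type, namely $\E[W]$ with $W\propto r^2x^my^n$. The exception is
$\Phi_0$ itself, which gives $p^2\log r$.

\subsection{Circular configurations}

We call a configuration \emph{circular} if
\begin{equation}\label{circ}
\diff s^2=\gamma_{ij}\diff\xi^i\diff\xi^j+r(\xi)^2\diff\varphi^2\,,
\qquad\phi=p\varphi\,,
\end{equation}
with $\gamma$ any two-dimensional Lorentzian metric. A vertical bar denotes
evaluation on \eqref{circ}. These fields are invariant under rotations combined
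with shifts of $\phi$, and under $(\varphi,\phi)\to(-\varphi,-\phi)$. Hence the
scalar equation and the $i\varphi$ components of the metric equation hold
identically. The other components follow by varying $\gamma$ and $r$ in
$\int\sqrt{-\gamma}\,r\Lag|$, as usual for symmetric reductions \cite{Palais}. In
particular, a density with $\Lag|=0$ for all $\gamma$ and $r$ does not contribute
to the field equations on circular configurations. We call such densities
\emph{null}.

Let $D$ and $\hat R$ be the covariant derivative and the scalar curvature of
$\gamma$, and set
\begin{equation}
e\equiv r\,\diff\varphi\,,\qquad w\equiv\frac{\diff r}{r}\,,\qquad
K_{ij}\equiv\frac{D_iD_jr}{r}\,,\qquad K\equiv K^i{}_i\,,\qquad
\psi\equiv w_iw^i\,.
\end{equation}
The last definition agrees with \eqref{vars} on \eqref{static}. We regard tensors
$t$ of the two-dimensional base as spacetime tensors orthogonal to $e$. Then
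$g_{ab}=\gamma_{ab}+e_ae_b$, and the warped-product connection gives
\begin{equation}\label{rules}
\begin{gathered}
\partial_a\phi=\frac pr\,e_a\,,\qquad \nabla_ae_b=-e_aw_b\,,\qquad
D_aw_b=K_{ab}-w_aw_b\,,\\
\nabla_at_{b_1\dots b_k}=D_at_{b_1\dots b_k}
+e_a\sum_{l=1}^ke_{b_l}\,w^ct_{b_1\dots b_{l-1}c\,b_{l+1}\dots b_k}\,.
\end{gathered}
\end{equation}
The Ricci tensor is
\begin{equation}\label{ricci}
R_{ab}=P_{ab}+Q\,e_ae_b\,,\qquad
P_{ab}\equiv\tfrac12\hat R\gamma_{ab}-K_{ab}\,,\qquad Q\equiv-K\,.
\end{equation}
This relation between $(P_{ab},Q)$ and $(K_{ab},\hat R)$ is invertible, since
$\hat R=P^a{}_a-Q$.

We call $D^kP_{ab}$ and $D^kQ$ \emph{curvature factors}. We give them weight
$k+2$, and we give $w$ weight one. Let $\B_n$ be the span of the complete
contractions of $w$'s and curvature factors with total weight $2n$. Equivalently,
$\B_n$ consists of all parity-even polynomial scalars with $2n$ derivatives built
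from $\gamma$ and $\log r$ that are unchanged by constant rescalings of $r$. In
\eqref{rules} each derivative raises the weight by one, and $e$ drops out of a
complete contraction. Therefore a density of type $(m,n)$ reduces to an element of
$x^m\B_n$.

\section{Lifting two-dimensional densities}\label{lift}

One can invert the reduction by writing $e=\partial\phi/\sqrt{\Phi_0}$ and
$w=-\partial\Phi_0/(2\Phi_0)$. This is the three-dimensional counterpart of the
non-polynomial constructions of \cite{CCZ,BCHM4,BCR,Bor}. The resulting
Lagrangians are in general singular at $\Phi_0=0$, which includes the vacuum and
the neutral BTZ black hole. In this section we show that no denominators are
needed.

\medskip\noindent\textbf{Lifting property.}
\emph{For every $m\geq1$ and $b\in\B_n$ there is a density of type $(m,n)$ whose
reduction is $x^mb$. If every term of $b$ contains a curvature factor, the density
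can be chosen so that every term contains a factor $\nabla^kR_{ab}$.}
\medskip

Since $\Phi_0|=x$, it is enough to take $m=1$. We then have only two scalars at our
disposal, while $b$ may involve arbitrarily many $w$'s and projections along $e$.
We deal with these two difficulties in turn.

\subsection{Powers of $w$ from two scalars}

Define $A_k\equiv(-1)^{k-1}\nabla^k\phi/(k-1)!$. Consider a tensor with $q+2$ index
slots. For a nonempty set $I$ of slots, let $A_I$ be $A_{|I|}$ with its indices
placed in those slots, in increasing order. Set $\tau_I=-1$ if $I$ contains exactly
one of the first two slots, and $\tau_I=+1$ otherwise. We claim that
\begin{equation}\label{Pi}
\Pi_{abc_1\dots c_q}\equiv-\frac1{2^{q+1}}
\sum_{I,\,I^c\neq\emptyset}\tau_I\,A_IA_{I^c}
\end{equation}
satisfies
\begin{equation}\label{Pired}
\Pi_{abc_1\dots c_q}\big|=x\left(e_ae_bw_{c_1}\cdots w_{c_q}
+\text{terms with a curvature factor}\right).
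\end{equation}
For example, $\Pi_{ab}=\partial_a\phi\,\partial_b\phi$ and
$\Pi_{abc}=\frac12(\phi_{ab}\partial_c\phi-\phi_{bc}\partial_a\phi
-\phi_{ac}\partial_b\phi)$.

The derivative of a term with a curvature factor again has a curvature factor, so
we may drop all such terms throughout. The rules \eqref{rules} then give
$\nabla_aw_b=-w_aw_b+\psi e_ae_b$ and $\nabla_a\psi=-2\psi w_a$. Introduce a symbol
$s$ with $s^2=-\psi$ and $\nabla_as=-sw_a$, and let $u^\pm\equiv w\pm se$. One
finds
\begin{equation}
\nabla_au^\pm_b=-u^\pm_au^\pm_b\,,\qquad \nabla_a(rs)=0\,.
\end{equation}
Starting from $A_1=(p/r)e$ and using $A_{k+1}=-\nabla A_k/k$, we obtain
\begin{equation}
A_k=\frac{p}{2rs}\left[(u^+)^{\otimes k}-(u^-)^{\otimes k}\right],
\end{equation}
which is $p/r$ times a polynomial in $w$, $e$ and $\psi$. Let $u_I$ be the tensor
with $u^+$ in the slots of $I$ and $u^-$ in the others. Then
\begin{equation}
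A_IA_{I^c}=\frac{x}{4s^2}\left(u_{\rm all}+u_\emptyset-u_I-u_{I^c}\right).
\end{equation}
The right-hand side vanishes when $I$ or $I^c$ is empty, so the sum in \eqref{Pi}
can be extended to all subsets. Using $\sum_I\tau_I=0$ and $\tau_{I^c}=\tau_I$,
\begin{equation}
\sum_I\tau_IA_IA_{I^c}=-\frac{x}{2s^2}\sum_I\tau_Iu_I
=-\frac{x}{2s^2}\,(u^+-u^-)^{\otimes2}\otimes(u^++u^-)^{\otimes q}
=-2^{q+1}x\,e^{\otimes2}\otimes w^{\otimes q}\,.
\end{equation}
This proves \eqref{Pired}.

\subsection{Curvature factors}

Let $b\in\B_n$ be a monomial with $\ell$ curvature factors and $q$ factors of $w$.
We call a monomial with numbers $(\ell',q')$ \emph{higher} if $\ell'>\ell$, or if
$\ell'=\ell$ and $q'>q$. We will construct a density with $\ell$ Ricci factors in
each term whose reduction is $x(b+\text{higher monomials})$. Only finitely many
pairs $(\ell,q)$ occur in $\B_n$, so both parts of the lifting property then follow
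by descending induction.

For a string of indices $C=(c_1,\dots,c_k)$ define
\begin{equation}
M_{C\,ab}\equiv D_CP_{ab}+e_ae_b\,D_CQ\,.
\end{equation}
By \eqref{rules} and \eqref{ricci},
\begin{equation}\label{gradR}
\nabla_CR_{ab}\big|=M_{C\,ab}+\cdots,
\end{equation}
where each omitted term has either at least two curvature factors, or one curvature
factor and at least one $w$.

All contractions in $b$ can be made with $g$ instead of $\gamma$. Substitute
$D_CP_{ab}=M_{C\,ab}-e_ae_bD_CQ$ everywhere and expand. In each term, every explicit
$e$ is contracted with something, and there are three possibilities:
\begin{itemize}
\item it meets another $e$, and the pair gives $1$;
\item it meets a $w$ or a derivative index, and the term vanishes;
\item it meets one of the last two indices of an $M$, and we use
$e^aM_{C\,ab}=e_bD_CQ$.
\end{itemize}
The first operation lowers the number of $e$'s. The third lowers the number of
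$M$'s without changing the number of $e$'s. The process therefore ends, and leaves
contractions of $M$'s, $D_CQ$'s and $w$'s with the same $\ell$ and $q$.

In each of these terms, all the factors $D_CQ$ can be produced with one pair of
$e$'s:
\begin{equation}
D_{C_1}Q\cdots D_{C_k}Q=e^{a_0}\,M_{C_1\,a_0}{}^{a_1}M_{C_2\,a_1}{}^{a_2}\cdots
M_{C_k\,a_{k-1}}{}^{a_k}\,e_{a_k}\,.
\end{equation}
For $k=0$ this reads $1=e^ae_a$. Thus $xb$ is a linear combination of contractions
of a single tensor $x\,e_ae_bw_{c_1}\cdots w_{c_q}$ with $\ell$ tensors $M$. Replace
the former by $\Pi_{abc_1\dots c_q}$ and each $M_{C\,ab}$ by $\nabla_CR_{ab}$. The
result is a density of type $(1,n)$ with $\ell$ Ricci factors. By \eqref{Pired} and
\eqref{gradR}, its reduction is $x(b+\text{higher monomials})$. This completes the
proof, which also gives a finite algorithm for the lift.

\section{EGQT gravities with covariant derivatives}\label{class}

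\subsection{All second-order families at each order}\label{fam}

Let $\psi_k\equiv r^{k-2}f^{(k)}$, so that $(\psi_0,\psi_1,\psi_2)=(\psi,y,z)$. In
Appendix \ref{app} we prove the following restriction.

\medskip\noindent\textbf{General form of the equation.}
\emph{Every EGQT density of type $(m,n)$, with $m\geq0$ and $n\geq1$, has}
\begin{equation}\label{gen}
\E=c\,\E\big[r^2x^my^n\big]+r^2x^m\psi^2\,\mathcal H(\psi_0,\psi_1,\psi_2,\dots)\,,
\end{equation}
\emph{where $c$ is a constant and $\mathcal H$ is a homogeneous polynomial of
degree $n-2$. For $n=1$, $\mathcal H=0$.}
\medskip

For $n=0$ the only density is $\Phi_0^m$, which has $\E=\int rx^m\diff r$. We now
realize the two terms in \eqref{gen} for all $m\geq1$.

The first one needs no covariant derivatives. Consider
\begin{equation}\label{Wmn}
\mathcal W_{m,n}\equiv(-1)^{n-1}\Phi_0^{m-1}
\left[(2m+3n-2)\Phi_n-nR\,\Phi_{n-1}\right].
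\end{equation}
Using $\Phi_k|=x(-K)^k$ and $R|=\hat R-2K$, we get
\begin{equation}\label{Wred}
r\,\mathcal W_{m,n}\big|=\partial_rW-\hat R\,\partial_\kappa W\,,\qquad
W(r,\kappa)=r^2x^m\left(\frac\kappa r\right)^n,\qquad\kappa\equiv D^2r\,.
\end{equation}
On \eqref{static} we have $\kappa=f'+fN'/N$ and
$\hat R=-f''-(3f'N'+2fN'')/N$. For $N=1+\eta$, to first order in $\eta$,
\begin{equation}
L_{N,f}=(1+\eta)\,W'+f\eta'\,(\partial_{f'}W)'
+(3f'\eta'+2f\eta'')\,\partial_{f'}W\,,
\end{equation}
where $W=W(r,f')$ and primes are total derivatives. The term of order zero is a
total derivative, and the rest equals $-\eta'\E[W]$ after integration by parts.
Hence $\mathcal W_{m,n}$ is EGQT with $\E=\E[r^2x^my^n]$. For $m\geq n$ it agrees,
up to normalization and null densities, with the terms of the general action of
\cite{BCMV2}. The form \eqref{Wmn} is polynomial for $1\leq m<n$ as well.

For the second term, let $\sigma_{ij}\equiv K_{ij}-\frac12K\gamma_{ij}$. On
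\eqref{static},
\begin{equation}
\sigma_{ij}w^iw^j=-\frac{f^2N'}{2r^3N}\,.
\end{equation}
For any $b\in\B_{n-2}$, the lifting property provides a density with
\begin{equation}\label{Zb}
\mathcal Z_m[b]\big|=2x^m\,b\,\sigma_{ij}w^iw^j\,,\qquad\text{so that}\qquad
L_{N,f}=-N'r^2x^m\psi^2\,b\,.
\end{equation}
This is EGQT, and its $\mathcal H$ is the value of $b$ on \eqref{single}. The
elements $\psi$, $K$ and $-\hat R$ of $\B_1$ take the values $\psi$, $y$ and $z$
there. Hence every polynomial $\mathcal H(\psi,y,z)$ occurs.

The first term of \eqref{gen} has order at most two. So $\E$ has order at most two
exactly when $\mathcal H$ depends only on $\psi$, $y$ and $z$. Summing over types,
using $r^2x=p^2$, and adding $W=r^2/L^2-rf'$ for $R+2/L^2$, we obtain \eqref{main}
and its converse.

To count the densities, note that $\E[r^2x^my^n]$ is never divisible by $f^2$. It
equals $(1-2m)x^mf$ for $n=1$, and it equals $(1-n)r^2x^my^n$ at $f=0$. There are
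$\binom n2$ monomials of degree $n-2$ in three variables. Each type with $m\geq1$
therefore contains exactly $1+\binom n2$ independent equations of order at most
two. The number with $2d$ derivatives is
\begin{equation}
\#(2d)=\sum_{n=0}^{d-1}\left[1+\binom n2\right]=d+\binom d3\,.
\end{equation}

If $\E$ is algebraic and $n\geq2$, its value at $f=0$ forces $c=0$, and then
$\mathcal H\propto\psi^{n-2}$. Each type with $m\geq1$ thus contains exactly one
algebraic equation, which is $\E\propto r^2x^m\psi^n$ for $n\geq1$. Purely metric
densities add nothing beyond $R$ and a constant. Indeed, for $m=0$ the quantity
$\E'/r$ is a mixed component of a tensor built from the metric. It cannot depend on
$\mu$ for the locally maximally symmetric metrics $f=ar^2-\mu$. For $\E=r^2\psi^n$
it equals $(2-2n)\psi^n+2an\psi^{n-1}$, with $\psi=a-\mu/r^2$, and this depends on
$\mu$ whenever $n\geq2$. This proves \eqref{alg}. The first few numbers of
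densities containing the scalar are as follows.
\begin{center}
\begin{tabular}{l|cccccc}
Number of derivatives & 2&4&6&8&10&12\\\hline
Order $\leq2$, $\Lag(R_{ab},\partial_a\phi)$ & 1&2&3&4&5&6\\
Order $\leq2$, all densities & 1&2&4&8&15&26\\\hline
Algebraic, $\Lag(R_{ab},\partial_a\phi)$ & 1&2&2&2&2&2\\
Algebraic, all densities & 1&2&3&4&5&6
\end{tabular}
\end{center}

Equations of every higher order exist too. On \eqref{single} the operator $w^iD_i$
acts as $\psi\,r\,\diff/\diff r$, and the quantities $\chi_k\equiv\psi^{k-2}\psi_k$
satisfy
\begin{equation}
\chi_{k+1}=w^iD_i\chi_k-(k-2)(y-\psi)\chi_k\,,\qquad\chi_2=z\,.
\end{equation}
Each $\chi_k$ is therefore the value of an element of $\B_{k-1}$. By \eqref{Zb},
any polynomial $\mathcal H$ is realized after multiplication by a large enough
power of $\psi$.

All these densities can be chosen to have second-order linearized equations around
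maximally symmetric vacua with constant $\phi$. Those with $m\geq2$ do not enter the
quadratic action. On such a vacuum, a density of type $(1,n)$ reduces by integration
by parts to $c_0R^n\Phi_0+\sum_{k=1}^nc_kR^{n-k}\,\Box\phi\,\Box^k\phi$. The terms
with $k\geq1$ are null, because $\Box\phi|=0$, and can be subtracted.

\subsection{Equations of motion and black holes}\label{bh}

The first new density has six derivatives:
\begin{equation}\label{Z}
\begin{aligned}
\mathcal Z={}&\tfrac12R\,\phi_{ab}\phi^{ab}-\tfrac54R^{ab}\phi_{ac}\phi_b{}^c
-\tfrac18R^{ab}\nabla_a\nabla_b\Phi_0\\
&+\tfrac38R\,\Phi_1-\tfrac12\Phi_2+\tfrac14\Phi_0R_{ab}R^{ab}-\tfrac18\Phi_0R^2\,.
\end{aligned}
\end{equation}
It satisfies $\mathcal Z|=2x\,\sigma_{ij}w^iw^j$, so it has $\E=p^2\psi^2$. To check
this, write $P\equiv P^a{}_a$, $P_{ij}=\frac12P\gamma_{ij}-\sigma_{ij}$ and
$K_{ij}=\sigma_{ij}-\frac12Q\gamma_{ij}$, and substitute $R|=P+Q$ together with
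\begin{equation}
\phi_{ac}\phi_b{}^c\big|=x\,(w_aw_b+\psi e_ae_b)\,,\qquad
\nabla_a\nabla_b\Phi_0\big|=x\,(6w_aw_b-2\psi e_ae_b-2K_{ab})\,.
\end{equation}
For $n\geq2$ and $m\geq n-1$, a closed form for the EQT density of type $(m,n)$ is
\begin{equation}
\mathcal Z_m[\psi^{n-2}]=\Phi_0^{m-n+1}
\left(\tfrac12\phi_{ab}\phi^{ab}\right)^{n-2}\mathcal Z\,.
\end{equation}
For smaller $m$ one applies the algorithm of Section \ref{lift}.

We now show that the EQT theories built from $R$, $\Phi_0^m$, $\mathcal W_{m,1}$ and
$\mathcal Z_m[\psi^{n-2}]$, which realize all of \eqref{alg}, satisfy a Birkhoff
theorem. The two-dimensional part of the argument is known \cite{KMT,CR,Bor}. Let
$X\equiv D_irD^ir$, and define $E^{ij}$ by
$\delta S=\frac12\int\sqrt{-\gamma}\,E^{ij}\delta\gamma_{ij}$. For the Lagrangian
$h_2(r,X)-h_3(r,X)D^2r+h_4(r)\hat R$ one has (see eqs.~(5)--(7) of \cite{Bor})
\begin{equation}\label{horn}
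\begin{gathered}
E_{ij}=(\mathsf a+2\mathsf b\,D^2r)\gamma_{ij}-2\mathsf b\,D_iD_jr
-2(\partial_X\mathsf a-\partial_r\mathsf b)D_irD_jr\,,\\
\mathsf a=h_2+X\partial_r(h_3-2h_4')\,,\qquad\mathsf b=X\partial_Xh_3-h_4'\,.
\end{gathered}
\end{equation}
Regard $\E$ as a function of $r$ and $X$ by setting $f=X$. A term $\E=a(r)X^n$ with
$n\geq2$ comes from
\begin{equation}
r\Lag\big|=aX^{n-2}\left(D^irD_iX-XD^2r\right)
=-\frac{\partial_r\E+\partial_X\E\,D^2r}{n-1}+\text{total derivative}\,.
\end{equation}
The last expression also covers $n=0$. For $n=1$, \eqref{Wred} gives $h_2=0$ and
$h_3=h_4'=-a$. In every case $\mathsf a=\partial_r\E$ and $\mathsf b=\partial_X\E$.
The equations on all circular configurations are thus of second order:
\begin{equation}\label{Eij}
E_{ij}=\partial_r\E\,\gamma_{ij}
+2\,\partial_X\E\left(\gamma_{ij}D^2r-D_iD_jr\right)=0\,.
\end{equation}

Suppose that $\diff r\neq0$ and $\partial_X\E\neq0$. Locally we can write
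$\gamma=-N^2f\,\diff v^2+2N\diff v\,\diff r$, with $N$ and $f=X$ depending on $v$
and $r$. The $rr$ component of \eqref{Eij} gives $\partial_rN=0$, so we can set
$N=1$ by redefining $v$. The identity
\begin{equation}
E^k{}_k\,D_ir-E_{ij}D^jr=D_i\E
\end{equation}
then gives $\E(r,f)=\lambda$, and hence $f=f(r)$. The equation obtained by varying
$r$ follows from the Bianchi identity. Every such solution is therefore locally
\eqref{single}, in advanced coordinates, with $f$ a root of \eqref{alg}. This
extends the theorem of \cite{BLMV} to arbitrary polynomials $h$.

As an example, take $\Lag=R+2/L^2-\beta\Phi_0+\alpha L^4\mathcal Z$. The branch with
an Einstein limit is
\begin{equation}
f=\frac{2r^2f_0}{r^2+\sqrt{r^4-4\alpha L^4p^2f_0}}\,,\qquad
f_0\equiv\frac{r^2}{L^2}-\lambda-\beta p^2\log\frac rL\,.
\end{equation}
For $\beta=0$ and $0<\alpha p^2<\lambda$, the argument of the square root is
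positive for all $r$, and there is one horizon, at $r=L\sqrt\lambda$. The function
$\psi$ is then smooth in $r^2$ at the origin. All polynomial curvature invariants,
including those with covariant derivatives, are polynomials in the $\psi_k$ and so
remain finite there. This is a core of the kind found in \cite{BCMV1}. As in that
case, $\Phi_0$ diverges at $r=0$.

\subsection{Black hole thermodynamics}

Consider an EGQT theory made of $R+2/L^2$ and densities containing the scalar, with
an equation of any order. Suppose it has a solution \eqref{single} that is smooth at
a horizon $\rh$, with temperature $T=f'(\rh)/(4\pi)$. From \eqref{EW},
\begin{equation}\label{EWprime}
\frac{\diff}{\diff r}\E[W]=\partial_rW+f\,(\partial_{f'}W)''\,.
\end{equation}
The terms in \eqref{gen} that involve $\mathcal H$ have a double zero at the
horizon. The equation and its first derivative therefore give
\begin{equation}\label{hor}
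\lambda=W-f'\partial_{f'}W\,,\qquad\partial_rW=0\,,\qquad
\text{at }(r,f')=(\rh,4\pi T)\,.
\end{equation}
These relations are algebraic, whatever the order of the field equation. They are
the same as those of the theory with equal $W$ built from $\Phi_0$ and the densities
\eqref{Wmn}.

At fixed $p$, \eqref{hor} implies $\diff\lambda=-4\pi T\,\diff(\partial_{f'}W)$.
This is the first law $\diff M=T\diff S$ for
\begin{equation}
M=\frac{\lambda}{8G}+M_0(p)\,,\qquad S=-\frac{\pi}{2G}\,\partial_{f'}W\,,
\end{equation}
which are the mass and entropy formulas obtained in \cite{BCMV2}, with the
$\lambda$-independent part of the mass left unspecified. Covariant derivatives thus
give many new geometries, but no new relations among $\lambda$, $T$ and $\rh$.

\section{All effective actions as EQT gravities}\label{eft}

Consider a formal series
\begin{equation}
\Lag=\Lag_0+\sum_{k\geq1}\varepsilon^k\Lag_k\,,\qquad
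\Lag_0=R+\frac2{L^2}-\Phi_0\,,
\end{equation}
where the $\Lag_k$ are arbitrary densities. By the perturbative dualization
described in \cite{BCMV1,BCMV2}, this includes the Einstein--Maxwell effective
actions invariant under parity and charge conjugation.

\medskip\noindent\textbf{Normal form.}
\emph{There is a redefinition
$g^{ab}\to g^{ab}+\sum_{k\geq1}\varepsilon^k\Delta_k^{ab}$, with polynomial
covariant tensors $\Delta_k^{ab}$, that takes $\Lag$ to}
\begin{equation}\label{nf}
R+F(\Phi_0)+\sum_{k\geq1}\varepsilon^k\mathcal T_k\,,\qquad
F=\frac2{L^2}-\Phi_0+\sum_{k\geq1}\varepsilon^kF_k(\Phi_0)\,,
\end{equation}
\emph{up to a total derivative. Each $F_k$ is a polynomial and each $\mathcal T_k$
is a null density.}
\medskip

The metric equation of $\Lag_0$ is
\begin{equation}
\mathcal C_{ab}\equiv R_{ab}+\frac2{L^2}g_{ab}-\partial_a\phi\,\partial_b\phi=0\,.
\end{equation}
Write $\mathcal D\sim\mathcal D'$ if two densities differ by a total derivative, a
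null density, and a term $Y^{ab}\mathcal C_{ab}$ with $Y^{ab}$ a symmetric
polynomial tensor. We first show, by induction on $n$, that every density
$\mathcal D$ of type $(m,n)$ is related by $\sim$ to a polynomial in $\Phi_0$. For
$n=0$ there is nothing to prove.

Let $n\geq1$, and suppose first that $\mathcal D$ is a monomial with a factor
$\nabla^kR_{ab}$. This is always the case for $m=0$. In that factor, substitute
$R_{ab}=\mathcal C_{ab}+\partial_a\phi\partial_b\phi-2g_{ab}/L^2$. After integration
by parts, the first term has the form $Y^{ab}\mathcal C_{ab}$. The other two have
types $(m+1,n-1)$ and $(m,n-1)$, so the induction hypothesis applies. This step is
the standard elimination of Ricci tensors, as in \cite{BCMM}.

The remaining monomials are built only from derivatives of $\phi$, and here we need
the lifting property. The only monomial in $\B_n$ without curvature factors is
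$\psi^n$. Hence $\mathcal D|=x^m(c\,\psi^n+b)$, where every term of $b$ has a
curvature factor. Up to terms with curvature factors, \eqref{rules} gives
$\Box(x^m\psi^k)=4(m+k)^2x^m\psi^{k+1}$. It follows that
\begin{equation}
\Box^n\big(\Phi_0^m\big)\big|=x^m\big(c_{m,n}\psi^n+\tilde b\big)\,,\qquad
c_{m,n}=4^n\prod_{k=0}^{n-1}(m+k)^2\neq0\,,
\end{equation}
where every term of $\tilde b$ has a curvature factor. By the second part of the
lifting property, $x^m(b-c\,\tilde b/c_{m,n})$ is the reduction of a density
$\mathcal D'$ of type $(m,n)$ with a Ricci factor in every term. Then
\begin{equation}
\mathcal D-\frac{c}{c_{m,n}}\Box^n\big(\Phi_0^m\big)-\mathcal D'
\end{equation}
is null. So $\mathcal D\sim\mathcal D'$, and $\mathcal D'$ was treated in the
previous paragraph. This completes the induction.

Now suppose that \eqref{nf} holds below order $\varepsilon^k$. By what we have just
shown, the term of order $\varepsilon^k$ is
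$F_k(\Phi_0)+\mathcal T_k+Y^{ab}\mathcal C_{ab}$ up to a total derivative. Also up
to a total derivative,
\begin{equation}
\delta\big(\sqrt{|g|}\Lag_0\big)=\sqrt{|g|}
\left(\mathcal C_{ab}-\tfrac12g_{ab}\,\mathcal C^c{}_c\right)\delta g^{ab}\,.
\end{equation}
The redefinition $\delta g^{ab}=\varepsilon^k(g^{ab}Y^c{}_c-Y^{ab})$ therefore
cancels $Y^{ab}\mathcal C_{ab}$. It leaves the lower orders unchanged, and adds
densities at higher orders. Iterating proves \eqref{nf}.

The theory \eqref{nf} is EQT and has $\partial_X\E=-1$. By Section \ref{bh}, its
circular solutions with $\diff r\neq0$ are locally \eqref{single}, with
\begin{equation}
f(r)=\int^r\diff\tilde r\;\tilde r\,F\!\left(\frac{p^2}{\tilde r^2}\right)-\lambda\,.
\end{equation}
A covariant redefinition preserves the symmetries of a configuration. Hence every
effective theory in this class satisfies a Birkhoff theorem to all orders in
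$\varepsilon$. Up to a local change of the metric, its charged black holes are those
of Einstein gravity with a minimally coupled scalar $F(\Phi_0)$, the dual of a
nonlinear electrodynamics.

The first correction $F_1$ can be found without constructing the redefinition. On
the charged BTZ solution $y=2/L^2-x$, and every density becomes a polynomial in $x$
and $\psi$. A polynomial vector becomes $w^a$ times such a polynomial. The latter is
divisible by $x$, because the vector vanishes on the locally maximally symmetric
solution with $p=0$. Total derivatives are thus combinations of
\begin{equation}
\frac1r\big(r^2x^m\psi^k\big)'=x^m\left[-2(m+k-1)\psi^k
+k\left(\frac2{L^2}-x\right)\psi^{k-1}\right],\qquad m,k\geq1\,.
\end{equation}
The coefficient of the highest power of $\psi$ never vanishes. These relations
therefore reduce $\Lag_1$ to a unique polynomial in $x$, which must be $F_1$. For
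example, $\Lag_1=(\phi_{ab}\phi^{ab})^2$ reduces to $4x^2\psi^2$, and gives
\begin{equation}
F_1=\frac29\,\Phi_0^2\left(\frac2{L^2}-\Phi_0\right)
\left(\frac3{L^2}-\Phi_0\right).
\end{equation}

\section{Conclusions}\label{concl}

We have extended the classification of three-dimensional EGQT gravities to
polynomial Lagrangians with arbitrary covariant derivatives. For densities
containing the scalar, \eqref{main} is the complete list of equations of order at
most two. For algebraic equations, \eqref{alg} is complete even when purely metric
densities are allowed. The linearity in $f$ of the known EQT theories is thus a
consequence of excluding covariant derivatives. In contrast, the horizon relations
found in \cite{BCMV2} keep their form at every order. We have also shown that EQT
theories account for the whole effective action.

Some parts of the classification remain open. For equations of order three or more,
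\eqref{gen} is necessary, and it is sufficient up to multiplying $\mathcal H$ by a
power of $\psi$. We have not found the minimal power. Purely metric densities also
obey \eqref{gen}, but the lifting property needs two scalars, and we have not
determined which differential equations they realize. When the equation is
differential, we have not studied the existence of global black hole solutions.

The normal form \eqref{nf} is a statement about formal series, and the null terms in
it can matter away from circular symmetry. Our argument does not settle the
conjecture of \cite{BCMM} for pure gravity in $D\geq4$. It does suggest a route,
which is to look for an analogue of the tensor \eqref{Pi} built from derivatives of
the Weyl tensor.

\appendix
\section{General form of the equation of $f(r)$}\label{app}

In this appendix we prove \eqref{gen}. The method is to compare the total derivative
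$L_f$ with the covariant boundary term of the action, in the spirit of \cite{IW}.

Let $\Lag$ be of type $(m,n)$ with $n\geq1$, and set $\mathsf L\equiv r\Lag|$.
Integration by parts gives
\begin{equation}\label{var}
\delta\big(\sqrt{-\gamma}\,\mathsf L\big)=\sqrt{-\gamma}
\left[\tfrac12E^{ij}\delta\gamma_{ij}+J\,\delta r+D_i\Theta^i\right].
\end{equation}
Here $E^{ij}$, $J$ and $\Theta^i$ are covariant. They are polynomial in $r^{-1}$ and
in $r$, $\hat R$, the variations and their covariant derivatives. Diffeomorphism
invariance implies $D_iE^{ij}=JD^jr$.

On \eqref{single} we have, for any function $\zeta(r)$,
\begin{equation}
D_i\zeta=\zeta'D_ir\,,\qquad D_iD_jr=\tfrac12f'\gamma_{ij}\,,\qquad
D_irD^ir=f\,,\qquad\hat R=-f''\,.
\end{equation}
So every tensor of the above kind is a combination of products of $\gamma_{ij}$ and
$D_ir$, with coefficients polynomial in $r^{\pm1},f,f',f'',\dots$. In particular,
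$E_{ij}=E\gamma_{ij}+\tilde E\,D_irD_jr$. If the variations are built from
$\gamma_{ij}$, $D_ir$ and functions of $r$, then also
\begin{equation}\label{theta}
\Theta^i=\vartheta\,D^ir\,,\qquad D_i\Theta^i=(f\vartheta)'\,,
\end{equation}
with $\vartheta$ polynomial. The explicit factor of $f$ in \eqref{theta} is the
source of all the constraints.

Varying \eqref{static} at $N=1$ gives $\delta L_{N,f}/\delta N=E$ and
$\delta L_f/\delta f=-\tilde E/2$. For an EGQT density we therefore have
$E_{ij}=E\gamma_{ij}$ and $J=E'$. Moreover, $L_f$ is $rx^m$ times a homogeneous
polynomial of degree $n$ in the $\psi_k$. Integrate by parts in Euler's identity
$nL_f=\sum_kf^{(k)}\partial L_f/\partial f^{(k)}$ and use $\delta L_f/\delta f=0$.
This gives $L_f=U'$, where $U$ is $r^2x^m$ times a homogeneous polynomial of degree
$n$ in the $\psi_k$.

We now apply \eqref{var} to three variations. No integration constants appear below,
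because every term has positive degree in $f$ and its derivatives.

First take $\delta\gamma_{ij}=\gamma_{ij}$ and $\delta r=0$. Under constant
rescalings of $\gamma$, the density $\sqrt{-\gamma}\,\mathsf L$ has degree $1-n$.
Hence $(1-n)U'=E+(f\vartheta_1)'$. This shows that $E=\E'$, with
\begin{equation}\label{id1}
\E=(1-n)U-f\vartheta_1\,.
\end{equation}

Next take $\delta r=1$ and $\delta\gamma_{ij}=0$. The new configuration is again of
the form \eqref{single}, and only the explicit $r$ in $L_f$ changes. Hence
$(\partial_rU)'=J+(f\vartheta_2)'$. Since $J=\E''$,
\begin{equation}\label{id2}
\partial_rU=\E'+f\vartheta_2\,.
\end{equation}

Finally take $\delta f=f^2\zeta(r)$, with $\zeta$ arbitrary. This is the covariant
variation $\delta\gamma_{ij}=\zeta\,(f\gamma_{ij}-2D_irD_jr)$ with $\delta r=0$. It
is traceless, so $E^{ij}\delta\gamma_{ij}=0$, and
\begin{equation}\label{id3}
\sum_k\frac{\partial U}{\partial f^{(k)}}\,\big(f^2\zeta\big)^{(k)}=f\vartheta_3\,.
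\end{equation}

These three relations are polynomial identities in the independent variables
$f,f',f'',\dots$ and $\zeta,\zeta',\dots$. We may therefore set $f=0$ in them while
keeping its derivatives arbitrary. At $f=0$ the terms with $k=0,1$ in \eqref{id3}
vanish, and for $k\geq2$
\begin{equation}
\big(f^2\zeta\big)^{(k)}=k(k-1)f'^2\zeta^{(k-2)}
+\text{terms with fewer derivatives of }\zeta\,.
\end{equation}
Suppose $U|_{f=0}$ depended on some $f^{(k)}$ with $k\geq2$. For the largest such
$k$, the coefficient of $\zeta^{(k-2)}$ in \eqref{id3} would not vanish, which is a
contradiction. Thus $W\equiv U|_{f=0}$ depends only on $r$ and $f'$, and homogeneity
gives $W=c\,r^2x^my^n$.

Equations \eqref{id1} and \eqref{id2} now become
\begin{equation}
\E\big|_{f=0}=(1-n)W\,,\qquad\E'\big|_{f=0}=\partial_rW\,.
\end{equation}
By \eqref{EW} and \eqref{EWprime}, $\E[W]$ satisfies the same two conditions. The
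first condition gives $\E-\E[W]=f\,\Xi$ for some polynomial $\Xi$. The second gives
$f'\,\Xi|_{f=0}=0$, so $\Xi$ is divisible by $f$. Hence $\E-\E[W]$ is divisible by
$f^2$. It is also $r^2x^m$ times a homogeneous polynomial of degree $n$ in the
$\psi_k$, which proves \eqref{gen}.

\end{document}
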